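# Lipschitz dependence of branching epidemics on the vaccination policy, at and across the critical coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, González, Martínez and Slavtchova-Bojkova proved that the law of a pruning-monotone functional of a vaccinated Crump–Mode–Jagers process is uniformly continuous in the vaccination policy, provided the coverage is eventually at least critical. For a supercritical infection with finite offspring variance, their modulus has order $\sqrt\delta$. We replace it by a linear modulus, with no variance assumption and with a constant that is optimal up to a factor 4. For the duration and total size of the outbreak we also treat coverage below the critical level, where their argument breaks down. At constant coverage we obtain a bound that does not depend on the reproduction law.

## 1. Setting and results

### 1.1 The model

There are $a\ge1$ roots, born at time 0. Individuals have Ulam–Harris labels and i.i.d. life histories $H_v$. A life history specifies a lifetime, a finite number $R$ of children, the ages $0\le\tau_1\le\dots\le\tau_R$ at which they are born, and possibly other marks. Put $m=\mathbb ER\le\infty$. We write $b_v$, $|v|$ and $\bar v$ for the birth time, generation and parent of $v$.

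A *policy* is a Borel function $\alpha:[0,\infty)\to[0,1]$, and $\|\cdot\|$ is the supremum norm. Let $(U_v)$ be i.i.d. uniform on $(0,1)$, independent of the life histories. A non-root $v$ is *open* if $U_v>\alpha(b_v)$, and *closed* otherwise. Given the life histories, it is open with probability
$$p_v=1-\alpha(b_v).$$
The *outbreak* $Z_\alpha$ is what remains after deleting all closed individuals and their descendants. This is the model of [1].

A *forest* is an ancestor-closed set of individuals containing the roots, together with their life histories. Its *contacts* are all the children of its members, whether or not they are members themselves. *Pruning* deletes some non-roots and all their descendants. If $\alpha\le\beta$, then $Z_\beta$ is a pruning of $Z_\alpha$.

A measurable $[0,\infty]$-valued function $f$ of forests is *monotone* if pruning never increases it. Examples are the duration, total size and peak size of the outbreak. Put
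$$K_f(\alpha,\beta)=\sup_{0\le x<\infty}\big|\mathbb P(f(Z_\alpha)\le x)-\mathbb P(f(Z_\beta)\le x)\big|.$$
A *down-set* is a measurable set of finite forests that is closed under pruning. Put
$$D(\alpha,\beta)=\sup_{B\text{ down-set}}\big|\mathbb P(Z_\alpha\in B)-\mathbb P(Z_\beta\in B)\big|.$$
For monotone $f$, the finite forests with $f\le x$ form a down-set. Hence
$$K_f(\alpha,\beta)\le D(\alpha,\beta)\tag{1}$$
whenever $f=\infty$ almost surely on infinite outbreaks. Thus (1) holds for every monotone $f$ if both outbreaks die out. For the total size, and for the duration of a non-explosive process, it holds for all policies.

For $1<m<\infty$, let $c_*=1-1/m$ be the critical coverage, and let
$$\mathcal A(t_0)=\{\alpha:\alpha\ge\alpha_*\},\qquad \alpha_*=c_*\mathbf 1_{[t_0,\infty)}.$$
Let $\nu(t_0)$ be the expected number of non-roots born strictly before $t_0$ without vaccination. Then $\nu(0)=0$. Also $\nu(t_0)<\infty$ under the standard condition that $m<\infty$ and the mean number of children born at age 0 is less than 1. Indeed, $\gamma=\mathbb E\sum_i e^{-\lambda\tau_i}<1$ for large $\lambda$, and $\nu(t_0)\le ae^{\lambda t_0}\gamma/(1-\gamma)$.

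### 1.2 Previous results

Let $1<m<\infty$ and suppose the process is non-explosive. The infinite-horizon theorem of Ball et al. [1, Theorem 3.3(c)] gives, for monotone $f$ and $\alpha,\beta\in\mathcal A(t_0)$,
$$K_f(\alpha,\beta)\le\omega\big(1\wedge m\|\alpha-\beta\|\big),\qquad \omega(\delta)=1-\mathbb E(1-\delta)^N,\tag{2}$$
where $N$ is the number of births in $Z_{\alpha_*}$. (The factor $m$ comes from the rescaling in their proof. It is omitted in their statement and does not affect the order.) They also prove continuity of means and quantiles. The theory is applied to the total size in [2]. I know of no later improvement of (2).

Since $\mathbb EN=\infty$, we always have $\omega(\delta)/\delta\to\infty$ as $\delta\downarrow0$. For example, $\omega(\delta)\asymp\sqrt\delta$ when $t_0=0$ and $\mathbb ER^2<\infty$. For policies under which the outbreak may survive, [1] obtains continuity only on finite time horizons; see Remark 3.1(b) there.

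The general decision-tree and entropy bounds of O'Donnell–Servedio [3] and Dewan–Muirhead [4] involve the square root of the expected number of variables examined. For a whole outbreak, this diverges at the critical coverage. For the single event of survival under constant thinning, detailed regularity results are known; see Michelen–Pemantle–Rosenberg [5] and Broman–Meester [6].

### 1.3 New results

For $1<m<\infty$, define the *shortfall* of a policy by
$$\mathcal E(\alpha)=\mathbb E\sum_{v\text{ contact of }Z_\alpha}\big(c_*-\alpha(b_v)\big)_+ .$$

**Theorem 1.** *Let $1<m<\infty$ and $\mathcal E(\alpha),\mathcal E(\beta)\le M<\infty$. Then both outbreaks are almost surely finite, and for every monotone $f$,*
$$K_f(\alpha,\beta)\le D(\alpha,\beta)\le\frac{4m^2}{m-1}\,(a+M)\,\|\alpha-\beta\|.$$
*In particular, if $\nu(t_0)<\infty$, then for all $\alpha,\beta\in\mathcal A(t_0)$,*
$$K_f(\alpha,\beta)\le L\|\alpha-\beta\|,\qquad L=\frac{4m^2}{m-1}\big(a+c_*\nu(t_0)\big).\tag{3}$$

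The condition $\nu(t_0)<\infty$ is the only hypothesis added to those of (2).

**Corollary 2.** *In the setting of (3), put $\varepsilon=L\|\alpha-\beta\|$ and $X=f(Z_{\alpha_*})$. Let $x_{\alpha,u}$ be the $u$-quantile of $f(Z_\alpha)$. Then $x_{\beta,u}\le x_{\alpha,u+\varepsilon}$ for $0<u<1-\varepsilon$. If $\mathbb EX<\infty$, then for every $q>1$,*
$$|\mathbb Ef(Z_\alpha)-\mathbb Ef(Z_\beta)|\le\int_0^\infty\min\{\varepsilon,\mathbb P(X>x)\}\,dx\le\|X\|_{L^q}\,\varepsilon^{1-1/q}.$$

The next results allow the outbreak to survive. For policies with values in $(0,1)$, put
$$\rho(\alpha,\beta)=\|\operatorname{logit}\alpha-\operatorname{logit}\beta\|,\qquad \operatorname{logit}x=\log\frac{x}{1-x}.$$

**Theorem 3.** *Let the life-history law be arbitrary, with $m=\infty$ allowed, and let $\alpha,\beta$ take values in $(0,1)$.*

*(a) If $\alpha$ is constant, then $D(\alpha,\beta)\le4a\,\rho(\alpha,\beta)$.*

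*(b) Suppose there is a Borel function $h:[0,\infty)\to[1,\infty)$ with $h(0)\le\Gamma$ and*
$$\mathbb E\sum_{i\le R}\big(1-\alpha(t+\tau_i)\big)h(t+\tau_i)\le h(t)\qquad(t\ge0).\tag{4}$$
*Suppose the same holds for $\beta$, possibly with another $h$. Then $D(\alpha,\beta)\le4a\Gamma\rho(\alpha,\beta)$.*

*(c) Suppose $\alpha,\beta\le c$, where $(1-c)m>1$. Let $\theta_c>0$ be the survival probability from one root under constant coverage $c$. Then $D(\alpha,\beta)\le4a\,\rho(\alpha,\beta)/\theta_c$.*

Part (a) holds below, at and above the critical coverage, with the same constant. Part (b) allows seasonal policies that fall below $c_*$ in every period.

**Corollary 4.** *Let $m<\infty$ and $\nu(t_0)<\infty$. Suppose $\alpha$ equals a constant $c\in(0,1)$ on $[t_0,\infty)$. Then every policy $\beta$ with $\|\alpha-\beta\|\le\frac12\min(c,1-c)$ satisfies*
$$D(\alpha,\beta)\le\frac{9m\,(a+\nu(t_0))}{c(1-c)}\,\|\alpha-\beta\|.$$

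This covers the ramp policies of [1, Section 3.5] with any final coverage in $(0,1)$.

**Theorem 5 (sharpness).**

1. *For every integer $m\ge2$ and all $a,t_0$, there is a process for which no constant smaller than $L/4$ works in (3).*
2. *In Theorem 3(a), the constant 4 cannot be replaced by a number smaller than 2.*
3. *Monotonicity is needed in Theorem 1: the law of the outbreak need not be Lipschitz on $\mathcal A(0)$ in total variation.*
4. *There is a process with $m=1$ for which $D(0,\delta)$ is at least of order $\sqrt\delta$.*
5. *On the set of all policies, the law of the duration can be discontinuous in the distance $K_f$, even at an increasing policy.*
6. *When survival is possible, Theorem 3(a) does not hold with $K_f$ in place of $D$ for every monotone $f$.*

**Method.** The individuals that are pivotal for a down-set form an ancestor-closed set $S$. A telescoping identity bounds the expected weight of the boundary of $S$. An isoperimetric inequality then bounds $S$ by its boundary.

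## 2. An isoperimetric inequality

Let $S$ be an ancestor-closed set of vertices in a rooted forest. Write $S^\circ$ for its non-root members, and $\partial S$ for the children of its members that are not in $S$.

**Lemma 6.** *In a fixed finite rooted forest, let the non-roots be open independently, with arbitrary probabilities $p_v\in[0,1]$. Put*
$$Y=\max_S\Big\{\sum_{v\in S^\circ}(1-p_v)-e\sum_{v\in\partial S}p_v\Big\},$$
*where $S$ ranges over ancestor-closed sets that contain the roots and have all of $S^\circ$ open. Then $\mathbb EY_+\le1$.*

This is a statement of anchored-expansion type; compare Chen–Peres [7]. The test function $xe^x$ below adapts an idea of Collet, Eckmann, Glaser and Martin [8] for the recursion now called the Derrida–Retaux model.

*Proof.* For non-roots define, from the leaves upwards,
$$X_v=\begin{cases}-p_v,&v\text{ closed},\\ \max\{-p_v,\ (1-p_v)/e+\Sigma_v\},&v\text{ open},\end{cases}\qquad \Sigma_v=\sum_{u:\ \bar u=v}X_u .$$
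The two entries of the maximum correspond to putting $v$ in $\partial S$ or in $S$. Thus $Y=e\sum_{|v|=1}X_v$.

Let $\phi(x)=xe^x$, so that $\phi\ge-1/e$. Call a bounded random variable $X$ *good* if $\mathbb E\phi(X)\le0$. Zero is good. A sum of independent good variables is good, because
$$\phi(x+y)=e^y\phi(x)+e^x\phi(y).$$

We show by induction that every $X_v$ is good, so we may assume that $\Sigma_v$ is good. Write
$$p=p_v,\qquad \eta=\frac{1-p}{e},\qquad \Lambda=(1+\eta)e^\eta,\qquad \kappa=(1-p)e^{-p}.$$
Then $\eta e^\eta\le\eta e^{1-p}=\kappa$ and $\Lambda\le e^{2\eta}\le e^{1-p}$. For every real $s$, the inequality $e^s\le1+\phi(s)$ gives
$$\phi(\eta+s)=e^\eta\big(\phi(s)+\eta e^s\big)\le\Lambda\phi(s)+\kappa .$$
Also
$$\phi(-p)=-e^{-p}+\kappa\le-\Lambda/e+\kappa\le\Lambda\phi(s)+\kappa .$$
Hence $\phi(\max\{-p,\eta+s\})\le\Lambda\phi(s)+\kappa$. The state of $v$ is independent of $\Sigma_v$, so
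$$\mathbb E\phi(X_v)\le(1-p)\phi(-p)+p\kappa=0 .$$

It follows that $Y/e$ is good. Since $x_+\le\phi(x)+1/e$ for all $x$, we get $\mathbb EY_+\le1$. ∎

## 3. Pivotal individuals

Throughout this section, $B$ is a down-set of *bounded height*: for some $n\ge1$, no forest in $B$ has a member in generation $n$. Fix a policy $\alpha$ and write $Z=Z_\alpha$. Let $\mathcal C$ be the set of contacts of $Z$, and $\mathcal C_k$ the set of those in generation $k$.

For a non-root $v$, let $J_v$ be the indicator that $v$ is *pivotal*: the outbreak lies in $B$ if $v$ is declared closed, and outside $B$ if $v$ is declared open. The variable $J_v$ does not depend on $U_v$.

For $v\in\mathcal C$, let $Z\setminus v$ be $Z$ with $v$ and its descendants removed. This is $Z$ itself if $v$ is closed. Define
$$G_v=\mathbf 1\{Z\setminus v\in B\}\quad(v\in\mathcal C),\qquad G_v=1\text{ for roots},$$
and $G_v=0$ for all other labels. Since $B$ is closed under pruning,
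$$J_v\le G_v\le G_{\bar v}.\tag{5}$$
Moreover $G_v=0$ when $|v|>n$.

Put $S=\emptyset$ if $Z\in B$, and $S=\{v\in Z:G_v=1\}$ otherwise. By (5), $S$ is ancestor-closed, and $S^\circ$ is exactly the set of open pivotal individuals. Boundaries are taken in the full unvaccinated forest, so $\partial S\subset\mathcal C$. We have
$$\mathbf 1\{v\in\partial S\}=G_{\bar v}-G_v\qquad(v\in\mathcal C).\tag{6}$$
Indeed, if $Z\in B$, both terms on the right equal 1. If $Z\notin B$, then $G_v=0$ for closed contacts, so $G$ is the indicator of $S$.

Let $\mathcal F_v$ be generated by the pairs $(H_u,U_u)$ for which $u$ is neither $v$ nor a descendant of $v$. The event $\{v\in\mathcal C\}$ is $\mathcal F_v$-measurable, and on it so are $b_v$, $G_v$ and $G_{\bar v}$. We use two consequences repeatedly:

- Given $\mathcal F_v$, a contact $v$ belongs to $Z$ with probability $p_v$.
- The pair $(\mathbf 1\{v\in Z\}G_v,\,b_v)$ is independent of $H_v$ and of all variables attached to strict descendants of $v$.

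Condition on the life histories and apply Lemma 6 to generations $0,\dots,n+1$ of the full forest. This gives a random variable $Y$ such that, pathwise,
$$\sum_{v\in S^\circ}(1-p_v)\le Y_++e\sum_{v\in\partial S}p_v,\qquad\text{with }\ \mathbb EY_+\le1.\tag{7}$$
Define the total influence
$$I=\mathbb E\sum_vp_v(1-p_v)J_v=\mathbb E\sum_{v\in S^\circ}(1-p_v).$$
Let $\theta(t)$ be the probability that one individual born at time $t$ starts an infinite outbreak under $\alpha$.

**Proposition 7.**

*(i) If $1<m<\infty$ and $r=1/m$, then $r(1-r)\,\mathbb E\sum_vJ_v\le4(a+\mathcal E(\alpha))$.*

*(ii) If $h\ge1$ satisfies (4), then $I\le1+ea\,h(0)$.*

*(iii) If $\theta_*=\inf_t\theta(t)>0$, then $I\le1+ea\,\theta(0)/\theta_*$.*

*Proof of (i).* Let $\Phi_k=\mathbb E\sum_{v\in Z,\,|v|=k}G_v$. These numbers are finite, $\Phi_0=a$, and $\Phi_k=0$ for $k>n$. The two independence properties and $rm=1$ give
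$$\Phi_k=\mathbb E\sum_{v\in\mathcal C_{k+1}}rG_{\bar v},\qquad \Phi_{k+1}=\mathbb E\sum_{v\in\mathcal C_{k+1}}p_vG_v .$$
Subtract, use (6), and sum over $k$:
$$a=\mathbb E\sum_{v\in\partial S}p_v+\mathbb E\sum_{v\in\mathcal C}(r-p_v)G_{\bar v}.$$
Write $\mathcal E=\mathcal E(\alpha)=\mathbb E\sum_{v\in\mathcal C}(p_v-r)_+$. Then
$$\mathbb E\sum_{v\in\partial S}p_v+\mathbb E\sum_{v\in\mathcal C}(r-p_v)_+G_{\bar v}\le a+\mathcal E.\tag{8}$$
For $p\in[0,1]$ we have $r(1-r)\le p(1-p)+|r-p|$. Using (5), then (7) and (8),
$$r(1-r)\,\mathbb E\sum_vJ_v\le I+\mathbb E\sum_{v\in\mathcal C}(r-p_v)_+G_{\bar v}+\mathcal E\le1+e(a+\mathcal E)+\mathcal E .$$
This is at most $4(a+\mathcal E)$, since $a\ge1$.

*Proof of (ii).* Now let $\Phi_k=\mathbb E\sum_{v\in Z,\,|v|=k}h(b_v)G_v$. By (4) and (6),
$$\Phi_k\ge\mathbb E\sum_{v\in\mathcal C_{k+1}}p_vh(b_v)G_{\bar v}=\Phi_{k+1}+\mathbb E\sum_{v\in\partial S,\ |v|=k+1}p_vh(b_v).$$
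Summing and using $h\ge1$ gives $\mathbb E\sum_{v\in\partial S}p_v\le ah(0)$. Now apply (7).

*Proof of (iii).* Let $w(x)=x(e-x)$. For $x,y\in[0,1]$ and $z=x+y-xy$, expansion gives
$$w(z)-(1-y)w(x)-(1-x)w(y)=xy(e-2+z)\ge0 .$$
By induction, for $x_1,\dots,x_k\in[0,1]$,
$$\sum_iw(x_i)\prod_{j\ne i}(1-x_j)\le w\Big(1-\prod_j(1-x_j)\Big).\tag{9}$$

Say that a contact $v$ *survives* if it is open and has infinitely many descendants in $Z$. Given $\mathcal F_v$, this has probability $x_v=p_v\theta_v$, where $\theta_v=\theta(b_v)$. Let $F_v$ be the indicator that no sibling of $v$ survives. It is $\mathcal F_v$-measurable. Forests in $B$ are finite, so $G_v\le F_vG_{\bar v}$.

Let $u\in Z$. Given $\mathcal F_u$, $U_u$ and $H_u$, the children of $u$ survive independently. The average over $H_u$ of $1-\prod_{\bar v=u}(1-x_v)$ is $\theta_u$. By (9) and the concavity of $w$,
$$\mathbb E\Big[\sum_{v:\ \bar v=u}w(x_v)F_v\ \Big|\ \mathcal F_u,U_u\Big]\le w(\theta_u).$$

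Put $\Phi_k=\mathbb E\sum_{v\in Z,\,|v|=k}w(\theta_v)G_v$. The last inequality and the identity $w(x_v)=p_vw(\theta_v)+(1-p_v)\theta_vx_v$ give
$$\begin{aligned}\Phi_k&\ge\mathbb E\sum_{v\in\mathcal C_{k+1}}w(x_v)F_vG_{\bar v}\\&=\Phi_{k+1}+\mathbb E\sum_{v\in\mathcal C_{k+1}}\Big[w(x_v)(F_vG_{\bar v}-G_v)+(1-p_v)\theta_vx_vG_v\Big].\end{aligned}\tag{10}$$

The two terms in brackets control finite and infinite outbreaks respectively. If $v\in\partial S$ and $Z$ is finite, then $F_vG_{\bar v}-G_v=1$ and $v$ does not survive. If $v\in S^\circ$ and $Z$ is infinite, then $G_v=1$ and $v$ survives. So on $\{v\in\mathcal C\}$,
$$\mathbb P(v\in\partial S,\ Z\text{ finite}\mid\mathcal F_v)\le(1-x_v)(F_vG_{\bar v}-G_v),$$
$$\mathbb P(v\in S^\circ,\ Z\text{ infinite}\mid\mathcal F_v)\le x_vG_v .$$
Also $w(x_v)\ge ex_v(1-x_v)\ge e\theta_*p_v(1-x_v)$. Summing (10) over $k$ therefore yields
$$e\,\mathbb E\Big[\sum_{v\in\partial S}p_v;\ Z\text{ finite}\Big]+\mathbb E\Big[\sum_{v\in S^\circ}(1-p_v);\ Z\text{ infinite}\Big]\le\frac{\Phi_0}{\theta_*}\le\frac{ea\,\theta(0)}{\theta_*}.$$
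Applying (7) on the event that $Z$ is finite completes the proof. ∎

## 4. Proofs of the upper bounds

We begin with two reductions.

First, every down-set is an increasing union of down-sets of bounded height. So it suffices to consider the latter.

Second, $\mathbb P(Z_{\alpha\vee\beta}\in B)$ is at least as large as both $\mathbb P(Z_\alpha\in B)$ and $\mathbb P(Z_\beta\in B)$. Hence
$$D(\alpha,\beta)\le\max\{D(\alpha,\alpha\vee\beta),\,D(\beta,\alpha\vee\beta)\}.\tag{11}$$

Now let $(\alpha_s)_{0\le s\le1}$ be policies with $\alpha_s(t)$ nondecreasing and continuously differentiable in $s$. Let $B$ have bounded height. Given the life histories, the event $\{Z\in B\}$ depends on finitely many independent open or closed states. Its conditional probability is affine in each $p_v$, with slope equal to minus the conditional probability that $v$ is pivotal. The chain rule and Tonelli's theorem give the Margulis–Russo formula
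$$\mathbb P(Z_{\alpha_1}\in B)-\mathbb P(Z_{\alpha_0}\in B)=\int_0^1\mathbb E\sum_v\partial_s\alpha_s(b_v)\,J_v^{(s)}\,ds,\tag{12}$$
where $J^{(s)}$ refers to the policy $\alpha_s$.

**Proof of Theorem 1.** We first show that $Z_\alpha$ is finite. The expected number of non-roots $v\in Z_\alpha$ with $U_v\le c_*$ equals $\mathcal E(\alpha)$, so there are almost surely finitely many. If $Z_\alpha$ were infinite, König's lemma would then give an infinite line of descent along which eventually $U_v>c_*$.

The descendants of any fixed individual that are reached through such vertices form a Galton–Watson process. It has mean 1 and a positive probability of no offspring, so it dies out. There are countably many labels, so $Z_\alpha$ is almost surely finite. The same holds for $Z_\beta$, and (1) applies.

Interpolate linearly from $\alpha_0=\alpha$ to $\alpha_1=\alpha\vee\beta$. Then $0\le\partial_s\alpha_s\le\|\alpha-\beta\|$. Raising the policy removes contacts and decreases each summand in the shortfall, so $\mathcal E(\alpha_s)\le M$. Since $1/(r(1-r))=m^2/(m-1)$, formula (12) and Proposition 7(i) give
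$$D(\alpha,\alpha\vee\beta)\le\frac{4m^2}{m-1}(a+M)\|\alpha-\beta\|.$$
The same bound holds for $D(\beta,\alpha\vee\beta)$, and (11) gives the first claim. For $\alpha\in\mathcal A(t_0)$ we have $\mathcal E(\alpha)\le c_*\nu(t_0)$, which gives (3). ∎

**Proof of Corollary 2.** The quantile bound is immediate from (3). The tails $\mathbb P(f(Z_\alpha)>x)$ and $\mathbb P(f(Z_\beta)>x)$ differ by at most $\varepsilon$, and both are at most $\mathbb P(X>x)$. Integrating gives the first bound on the means. That integral equals the integral of the decreasing rearrangement of $X$ over $(0,\varepsilon\wedge1)$. Hölder's inequality gives the second bound. ∎

**Proof of Theorem 3.** We may assume $\rho=\rho(\alpha,\beta)<\infty$. For $\alpha_0\le\alpha_1$, interpolate linearly on the logit scale. Then $\partial_s\alpha_s\le\rho(\alpha_0,\alpha_1)\,\alpha_s(1-\alpha_s)$, so (12) gives
$$D(\alpha_0,\alpha_1)\le\rho(\alpha_0,\alpha_1)\,\sup_{s,B}I(\alpha_s,B).\tag{13}$$

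(a) Consider a constant policy $c\in(0,1)$. If $(1-c)m\le1$, Proposition 7(ii) applies with $h\equiv1$. Otherwise $\theta(t)$ is a positive constant and Proposition 7(iii) applies. In both cases $I\le1+ea\le4a$. By (13), the claim holds when both policies are constant.

A general $\beta$ lies between the constants $c^\pm$ defined by $\operatorname{logit}c^\pm=\operatorname{logit}\alpha\pm\rho$. Thus $\mathbb P(Z_\beta\in B)$ lies between $\mathbb P(Z_{c^-}\in B)$ and $\mathbb P(Z_{c^+}\in B)$, and the claim follows.

(b) Condition (4) is preserved when the policy is raised. Along the paths from $\alpha$ and from $\beta$ to $\alpha\vee\beta$, Proposition 7(ii) therefore gives $I\le4a\Gamma$. Apply (11) and (13).

(c) Every policy on these two paths is at most $c$, so $\theta_*\ge\theta_c$. Proposition 7(iii) gives $I\le4a/\theta_c$. Apply (11) and (13). ∎

**Proof of Corollary 4.** Put $\delta=\|\alpha-\beta\|$. Call an individual of the full forest *early* if it is a root or is born before $t_0$. Let $\mathcal K$ be the set of children of early individuals. Being early is independent of one's own life history, so
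$$\mathbb E|\mathcal K|=m(a+\nu(t_0)).$$
Let $Z'$ be the outbreak that uses $\alpha$ on $\mathcal K$ and $\beta$ elsewhere. A union bound gives $\mathbb P(Z'\ne Z_\beta)\le\delta\,\mathbb E|\mathcal K|$.

Condition on the life histories of the early individuals and on $(U_v)_{v\in\mathcal K}$. Then $Z_\alpha$ and $Z'$ have the same finite early part. The rest of each grows from the same $a'\le|\mathcal K|$ new roots, all born at or after $t_0$. With the early part fixed, membership in a down-set $B$ is a down-set condition on this remaining forest.

On the remaining forest, $Z_\alpha$ uses coverage $c$, and $Z'$ is sandwiched between the outbreaks with constant coverages $c\pm\delta$. We have
$$|\operatorname{logit}(c\pm\delta)-\operatorname{logit}c|\le\frac{2\delta}{c(1-c)}.$$
By Theorem 3(a), the two conditional probabilities of $B$ differ by at most $8a'\delta/(c(1-c))$. Take expectations and add $\delta\,\mathbb E|\mathcal K|$. ∎

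## 5. Proof of Theorem 5

In all the examples, children are born when their parent has age 1. Lifetimes equal 1 except in part 4.

**1.** Let $R\equiv m$, and let $k$ be the number of positive integers smaller than $t_0$. Use the policies $(1-p)\mathbf 1_{[t_0,\infty)}$ with $p\le r=1/m$. Generation $k$ has $A=am^k$ members, and
$$a+c_*\nu(t_0)=a+(1-1/m)\,a(m+\dots+m^k)=A .$$
Let $f$ count the individuals after generation $k$. Each outcome with $f=j$ has probability $p^j(1-p)^{m(A+j)-j}$. Its logarithmic derivative at $p=r$ is $-A/(r(1-r))$, whatever $j$ is. Hence
$$\frac{d}{dp}\mathbb P(f\le n)\Big|_{p=r}=-\frac L4\,\mathbb P(f\le n)\Big|_{p=r}.$$
The critical outbreak is finite, so the right side tends to $-L/4$ as $n\to\infty$.

**2.** Let $R\equiv2$. Under constant coverage $c\le1/2$, the extinction probability is $(c/(1-c))^{2a}$. Take $B$ to be the set of all finite forests. Then $D(1/2,c)\ge1-e^{-2a\rho}$, where $\rho=\rho(1/2,c)$. Let $c\uparrow1/2$.

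**3.** Let $a=1$, $\mathbb P(R=2)=3/4$ and $\mathbb P(R=0)=1/4$, so $c_*=1/3$. Under constant coverage $1-p$, the number of open children has law
$$\pi_2=\tfrac34p^2,\qquad \pi_1=\tfrac32p(1-p),\qquad \pi_0=1-\pi_1-\pi_2 .$$
At $p=2/3$ all three equal $1/3$, and their logarithmic derivatives are $3,-\frac32,-\frac32$ respectively.

Regard the outbreak as an unmarked plane tree. If it has $n_2$ vertices with two children and $n_1$ with one, it has $n_2+1$ leaves. Its probability therefore has logarithmic derivative $\frac32(n_2-1-n_1)$. Fatou's lemma, applied to the sum over finite trees, gives
$$\liminf_{\delta\downarrow0}\frac{d_{\rm TV}(Z_{c_*},Z_{c_*+\delta})}{\delta}\ge\frac34\,\mathbb E|n_2-1-n_1|,$$
with the expectation taken at coverage $c_*$.

Contracting the vertices with one child gives a critical binary tree, so
$$\mathbb P(n_2=j)=\frac1{j+1}\binom{2j}{j}2^{-2j-1}\asymp j^{-3/2}.$$
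Given $n_2=j$, the variable $n_1$ is a sum of $2j+1$ independent geometric variables of mean $1/2$. By the central limit theorem, $\mathbb E\big[|n_2-1-n_1|\ \big|\ n_2=j\big]$ is at least a constant times $\sqrt j$ for large $j$. Since $\sum1/j$ diverges, the lower limit is infinite.

**4.** Let $R$ be 0 or 2 with equal probability. Let the lifetime be $1+R$, so that $R$ can be read from birth and death times. The finite forests having a contact that is not a member form a down-set $B$. We have $\mathbb P(Z_0\in B)=0$ and
$$\mathbb P(Z_\delta\in B)=1-\mathbb E(1-\delta)^N,$$
where $N$ is the number of births in $Z_0$. Since $\mathbb P(N\ge j)\asymp j^{-1/2}$, this has order $\sqrt\delta$. So for $m=1$ the modulus of [1] is attained.

**5.** Let $a=1$, $R\equiv2$ and
$$\alpha(t)=1-\frac12\Big(\frac{t+4}{t+3}\Big)^2 .$$
This policy increases to $c_*=1/2$. Generation $n$ has mean size $\mu_n=(n+4)^2/16$. A binomial variable has variance at most its mean. Hence the martingale given by generation size divided by $\mu_n$ has variance at most $\sum_k1/\mu_k<\infty$.

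This martingale converges in $L^2$ to a limit of mean 1, so $Z_\alpha$ survives with some probability $\vartheta>0$. For every $\delta\in(0,1/2]$, the outbreak $Z_{\alpha+\delta}$ is eventually subcritical and dies out. For the duration $f$, we get $K_f(\alpha,\alpha+\delta)\ge\vartheta$ for all such $\delta$.

**6.** Let $a=1$ and $R\equiv2$. Put $f=\limsup_n z_n^{1/n}$, where $z_n$ is the size of generation $n$. This functional is monotone. Under constant coverage $c<1/2$, the Kesten–Stigum theorem shows that $f=2(1-c)$ almost surely on survival. Hence $K_f(c,c')\ge\theta_c$ whenever $c<c'<1/2$. ∎
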